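\documentclass[pra,twocolumn,a4paper]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\sn}{\operatorname{sn}}
\newcommand{\expect}[1]{\langle {#1} \rangle}

\begin{document}
\title{Exact nonlinear scale factor of a collective excitation atom interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the rotation signal of a phonon-mode Sagnac interferometer in a ring-trapped Bose-Einstein condensate from the full one-dimensional Gross-Pitaevskii equation.
Earlier treatments use linear modes, for which the imprinted pattern precesses at exactly the rotation rate, while strong imprints have been found to lose their signal to high-harmonic generation.
For every repulsive interaction strength and every density contrast between zero and one, we construct the unique imprinting potential whose ground state populates only three nonlinear modes.
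We show that the released wave keeps its contrast for all time, and that under slow rotation it precesses at $S$ times the rotation rate.
The scale factor $S$ is obtained in closed form and is always greater than one.
For shallow imprints this gives a systematic correction to the existing protocol, and for deep imprints it gives a gain proportional to the ratio of the pattern wavelength to the healing length.
\end{abstract}

\maketitle

\section{Introduction}
Waves that travel in opposite directions around a rotating loop acquire a relative phase, an effect that underlies both optical and atomic gyroscopes~\cite{barrett}.
Trapped Bose-Einstein condensates (BECs) offer a compact medium for such devices, although their high density makes interactions hard to ignore.

Marti et al.~\cite{marti} proposed using the sound waves of a ring-trapped BEC as the interfering waves.
The gas is condensed in a potential with $l$ azimuthal modulations, the potential is removed, and the orientation of the resulting standing wave is tracked.
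Phonon precession has also been used to measure circulation in bosonic~\cite{kumar,woffinden} and fermionic~\cite{fernandez} superfluids.

Mommers and Bromley~\cite{mommers} observed that condensation in a laboratory rotating at rate $\Omega$ leaves the two traveling waves with unequal amplitudes $a\pm\Delta$.
Their three-mode model gives the imbalance and the Fourier phase at stroboscopic times $\tau_j$ as
\begin{align}
\frac{\Delta}{a}(E_l-E_0)=l\hbar\Omega ~,\qquad \varphi(\tau_j)=l\Omega\tau_j ~, \label{eq:old}
\end{align}
where $E_k$ is the energy of mode $k$.
These relations are derived without interactions, and the interacting case is examined numerically.

Woffinden et al.~\cite{woffinden} then showed that nonlinearity limits the device.
Their quality factor fell inversely with imprint amplitude, which they traced to high-harmonic generation that persists at zero temperature.
Nesti and Pezz\`e~\cite{nesti} have recently proposed avoiding free nonlinear propagation by using the small-amplitude Josephson modes of a ring of barriers.
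In all of these works, the analytic rotation response is that of linear modes.

Here we replace Eqn.~\ref{eq:old} with relations that hold for the full one-dimensional Gross-Pitaevskii equation (GPE) at finite imprint depth and for all time.
We find an imprint that eliminates the loss to high harmonics.
We also find that the imbalance of Ref.~\cite{mommers} makes the pattern drift in the inertial frame, so that the phase is $lS\Omega\tau_j$ with $S>1$.
The mechanism is analogous to the Airy precession of a Foucault pendulum~\cite{olsson} and to the Kerr enhancement of the optical Sagnac effect~\cite{kaplan}.

Several of our ingredients are known.
Doubly periodic solutions of the nonlinear Schr\"odinger equation go back to Refs.~\cite{aek,aa}, and potentials were fitted to elliptic condensate profiles in Ref.~\cite{bronski}.
The profile we use is the traveling wave of the defocusing modified Korteweg--de Vries equation, whose spectrum is described in Ref.~\cite{arruda}.
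To our knowledge, its use as an imprint and the resulting rotation response are new.

Section~\ref{sec:model} sets up a nonlinear three-mode model and defines the scale factor.
In Section~\ref{sec:ground} we calculate the mode imbalance and construct the imprint that realizes the model exactly.
In Section~\ref{sec:scale} we obtain the rotation signal, evaluate it for shallow and deep imprints, and discuss its use in an experiment.

\section{\label{sec:model} Nonlinear three-mode model}
In this section we replace the angular momentum eigenstates of Ref.~\cite{mommers} with the exact nonlinear modes of the GPE, and express the rotation signal through their frequencies.

We set $\hbar$, the atomic mass $M$ and the ring radius $R$ to one.
The order parameter $\psi$ has unit norm, and we absorb the interaction strength $g>0$ by writing $q=\sqrt g\,\psi$.
After release, the GPE in the inertial frame is
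\begin{align}
i\partial_t q=-\tfrac12 q''+|q|^2q ~, \label{eq:gpe}
\end{align}
where primes denote $\theta$-derivatives.
It conserves
\begin{align}
N&=\int|q|^2d\theta=g ~,\qquad L=\operatorname{Im}\int q^*q'\,d\theta ~,\nonumber\\
H&=\frac12\int\left(|q'|^2+|q|^4\right)d\theta ~.
\end{align}
The mean of $n=|q|^2$ is $n_0=g/2\pi=(R/\xi)^2$, where $\xi=\hbar/Mc$ is the healing length and $c$ the sound speed.
Angle brackets denote averages around the ring.

We rely on the following theorem of Gr\'ebert and Kappeler~\cite{gk}, also summarized in Ref.~\cite{molnar}.
There is a canonical, real-analytic diffeomorphism $q\mapsto(z_k)_{k\in\mathbb Z}$ from the finite-energy states, with the Sobolev $H^1$ norm, onto the sequences with $\sum(1+k^2)|z_k|^2<\infty$.
Its linearization at $q=0$ is the Fourier transform.
The energy $H$ is a real-analytic function of the populations $I_k=|z_k|^2$ alone, so that
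\begin{align}
z_k(t)=e^{-i\omega_kt}z_k(0) ~,\qquad \omega_k=\partial H/\partial I_k ~. \label{eq:birkhoff}
\end{align}

As recalled in Appendix~\ref{app:modes}, $N=\sum I_k$ and $L=\sum kI_k$.
These generate phase shifts and rotations, so a global phase multiplies every $z_k$ equally, and $q(\theta)\to q(\theta+\theta_0)$ multiplies $z_k$ by $e^{ik\theta_0}$.
Complex conjugation of $q$ preserves $H$ and exchanges $I_k$ with $I_{-k}$.
It therefore also exchanges $\omega_k$ with $\omega_{-k}$.

\subsection{In the inertial frame}
We call $q$ a three-mode state if $z_k=0$ for all $k\neq0,\pm l$.
Such a state generally contains infinitely many Fourier harmonics, so no truncation is involved.
We define an oscillation frequency and a drift rate,
\begin{align}
\omega=\frac{\omega_l+\omega_{-l}}{2}-\omega_0 ~,\qquad \nu=\frac{\omega_l-\omega_{-l}}{2l} ~. \label{eq:nu}
\end{align}
Let $W(\theta,\vartheta)$ be the state with amplitudes $z_0$ and $e^{-i\vartheta}z_{\pm l}$.
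Equation~\ref{eq:birkhoff} and the symmetries above give
\begin{align}
q(\theta,t)&=e^{-i\omega_0t}\,W(\theta-\nu t,\omega t) ~, \label{eq:W}\\
W(\theta,\vartheta+\pi)&=W(\theta+\pi/l,\vartheta) ~. \label{eq:revival}
\end{align}
At each stroboscopic time $\tau_j=j\pi/\omega$ the initial density is restored exactly, up to a rotation.
The higher harmonics are bound to the wave and cannot drain it.
Balanced populations give $\nu=0$, but an imbalance can produce a drift because the frequencies depend on the populations.

\subsection{In the rotating frame}
The laboratory measures the Fourier component of the density in the rotating coordinate,
\begin{align}
A(t)=\frac1N\int|q(\theta+\Omega t,t)|^2e^{-il\theta}d\theta ~.
\end{align}
For a three-mode state, Eqns.~\ref{eq:W} and \ref{eq:revival} give
\begin{align}
A(t)=e^{il(\Omega-\nu)t}\mathcal A(\omega t) ~,\qquad \mathcal A(\vartheta+\pi)=-\mathcal A(\vartheta) ~, \label{eq:A}
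\end{align}
where $\mathcal A$ is the same Fourier component of $|W|^2$.
The Fourier phase $\varphi$, defined modulo $\pi$, thus advances by $l(\Omega-\nu)\tau_j$.
The prepared state depends on $\Omega$, and so does $\nu$.
The scale factor of the interferometer is
\begin{align}
S=1-\left.\frac{d\nu}{d\Omega}\right|_{\Omega=0} ~. \label{eq:Sdef}
\end{align}
Linear theory has $\nu=0$ and $S=1$.

\section{\label{sec:ground} Exact calculation of ground state}
In this section we determine the state that the protocol prepares.
As in Ref.~\cite{mommers}, it is the ground state in the rotating frame, which minimizes
\begin{align}
H+\int V|q|^2d\theta-\Omega L \label{eq:functional}
\end{align}
at fixed $N$, for a bounded imprinting potential $V$.
At $\Omega=0$ the minimizer is positive up to a phase.
For small $\Omega$ it is unique up to a phase and depends analytically on $\Omega$, $V$ and $g$ (Appendix~\ref{app:ground}).

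\subsection{The mode imbalance}
For small $\Omega$ we can write $q=\sqrt n\,e^{i\phi}$ with $n>0$ and $\phi$ periodic.
The current $J=n(\phi'-\Omega)$ is uniform in a stationary state, and $\expect{\phi'}=0$ gives $J=-\Omega/\expect{n^{-1}}$.
Since $L=N\Omega+2\pi J$,
\begin{align}
\sum_{k>0}k(I_k-I_{-k})=N(1-f_s)\,\Omega ~, \label{eq:imbalance}
\end{align}
where $f_s=1/(n_0\expect{n^{-1}})$ is Leggett's superfluid fraction~\cite{leggett}.
Any non-uniform density has $f_s<1$ by the Cauchy-Schwarz inequality.
Conjugation maps the ground state at $\Omega$ to that at $-\Omega$.
Hence $\nu$ and $I_k-I_{-k}$ are odd in $\Omega$, while $\omega$, $I_0$ and $f_s$ are even.

For weak interactions and a shallow imprint with background amplitude $a_0$, we have $I_{\pm l}\simeq2\pi g(a\pm\Delta)^2$, $N\simeq2\pi ga_0^2$ and $1-f_s\simeq8a^2/a_0^2$.
Equation~\ref{eq:imbalance} then reduces to the first relation in Eqn.~\ref{eq:old}.

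\subsection{The elliptic imprint}
We now choose $V$ so that the ground state at $\Omega=0$ has exactly three modes.
Let $K$ and $E$ be the complete elliptic integrals with parameter $0<m<1$, and define
\begin{align}
u(m)=\frac{K-E}{mK} ~,\qquad \kappa=\frac{lK}{\pi} ~.
\end{align}
The function $u$ is the mean of $\sn^2(x|m)$ over a period.
Equivalently, it is the mean of $\sin^2y$ with weight $(1-m\sin^2y)^{-1/2}$.
Its derivative is then the covariance of two increasing functions of $\sin^2y$, so $u$ increases strictly from $1/2$ to $1$.
We set
\begin{align}
s_1&=n_0-m\kappa^2(2u-1) ~, \label{eq:s1}\\
s_2&=s_1+(1-m)\kappa^2 ~,\qquad s_3=s_1+\kappa^2 ~, \label{eq:s23}
\end{align}
and $e_i=\sqrt{s_i}$.
The profile and the imprinting potential are
\begin{align}
r(\theta)&=\frac{2(e_1+e_2)(e_1+e_3)}{e_1+e_3-(e_3-e_2)\sn^2(\kappa\theta|m)}-\sum_ie_i ~, \label{eq:r}\\
V_m(\theta)&=\frac{2e_1e_2e_3}{r(\theta)} ~. \label{eq:V}
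\end{align}

The profile has period $2\pi/l$ and oscillates between $r_\mp=e_1\mp(e_3-e_2)$.
As $m$ increases, $y=s_1/\kappa^2$ decreases from $4n_0/l^2$ and passes through zero.
While $y>0$, the ratio
\begin{align}
\frac{e_3-e_2}{e_1}=\frac{\sqrt{y+1}-\sqrt{y+1-m}}{\sqrt y}
\end{align}
therefore increases strictly from zero without bound, and it equals one at a single value $m_*$.
On $0<m<m_*$ the profile is positive, and the density contrast $C=(r_+^2-r_-^2)/(r_+^2+r_-^2)$ takes each value in $(0,1)$ once.

Appendix~\ref{app:ground} proves that $r$ is the ground state of $V_m$ at $\Omega=0$, has norm $N=g$, and populates precisely the modes $0,\pm l$.
It also proves the converse.
\emph{For given $g$, $l$ and $0<C<1$, the potential $V_m$ is the only imprint with a three-mode ground state of contrast $C$ at $\Omega=0$, up to a rotation and an added constant.}
A cosine imprint always populates further modes, since $V_m$ has complex poles and is never a cosine.

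With rotation, the other amplitudes $z_k$ are $O(\Omega)$ and their populations are $O(\Omega^2)$.
Using oddness in $\Omega$, Eqn.~\ref{eq:imbalance} becomes
\begin{align}
l(I_l-I_{-l})=N(1-f_s)\,\Omega+O(\Omega^3) ~. \label{eq:imbalance3}
\end{align}
From here on $f_s$ denotes the value at $\Omega=0$, given for $V_m$ by Eqn.~\ref{eq:fs}.

\section{\label{sec:scale} Scale factor}
To first order in $\Omega$, rotation only moves population between the modes $-l$ and $l$.
Appendix~\ref{app:drift} shows that along this direction
\begin{align}
\frac{d\nu}{dL}=-\frac{G}{N} ~, \label{eq:chi}
\end{align}
where
\begin{align}
G=\frac{n_0}{4\kappa^2}\,\frac{(1-mu)(2u-1)+(s_1/\kappa^2)(u-\tilde u)}{m\,u(1-u)(1-mu)} ~. \label{eq:G}
\end{align}
Here $u=u(m)$, $\tilde u=u(\tilde m)$ and $\tilde m=ms_1/s_2$.
Combining Eqns.~\ref{eq:Sdef}, \ref{eq:imbalance3} and \ref{eq:chi} gives the scale factor,
\begin{align}
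S=1+(1-f_s)\,G ~. \label{eq:S}
\end{align}
Since $\tilde m<m$, we have $1/2<\tilde u<u<1$, and every term in Eqn.~\ref{eq:G} is positive.
Thus $S>1$ at every interaction strength and contrast.
The pattern drifts against the rotation in the inertial frame, which adds to the precession seen in the laboratory.

We next show that $S$ governs the measured signal for all time, allowing for preparation errors.
Let the imprint be $V_m+\delta V$ and the interaction strength $g+\delta g$, and put $\epsilon=\sup|\delta V|+|\delta g|$.
The amplitudes $z_k$ of the prepared state differ from the amplitudes $z_k^0$ of $r$ by $O(|\Omega|+\epsilon)$ in norm.
We compare $z_k(t)$ with $e^{-i\omega_kt}z_k^0$, using the frequencies of the \emph{prepared} state in both.
The distance between these two sequences is then constant in time.

The second sequence stays on a compact three-dimensional torus, near which the map back to $q$ is uniformly Lipschitz.
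Equation~\ref{eq:W} therefore holds, with $W$ built from $r$, up to an error $O(|\Omega|+\epsilon)$ in $H^1$ that is independent of $t$.
This $W$ describes the evolution of the even function $r$ under Eqn.~\ref{eq:gpe}, so it is even in $\theta$ and $\mathcal A$ is real.
Also $\mathcal A(0)\neq0$, because $r^2$ is strictly monotonic on each half period.

This gives our main result.
\emph{For each $g>0$, $l\ge1$ and $0<m<m_*$ there are constants $B,\epsilon_0>0$ such that, whenever $|\Omega|+\epsilon<\epsilon_0$,}
\begin{align}
\left|A(t)-e^{il\Omega_pt}\mathcal A(\omega t)\right|\le B(|\Omega|+\epsilon)\quad\text{\emph{for all} }t ~, \label{eq:main}
\end{align}
\emph{where}
\begin{align}
\Omega_p&=\Omega-\nu=\Omega\left[S+O(\Omega^2+\epsilon)\right] ~, \label{eq:Op}\\
\omega&=\frac{\pi e_2\kappa}{K(\tilde m)}+O(\Omega^2+\epsilon) ~. \label{eq:omega}
\end{align}
The error terms in Eqns.~\ref{eq:Op} and \ref{eq:omega} follow from analyticity and parity in $\Omega$, and the leading value of $\omega$ is derived in Appendix~\ref{app:drift}.

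In particular, $\varphi(\tau_j)=l\Omega_p\tau_j+O(|\Omega|+\epsilon)$ uniformly in $j$.
The signal phase grows linearly while its error remains bounded.
Preparation errors alter the scale factor slightly, but they produce no precession at $\Omega=0$.

\subsection{Shallow imprints}
As $m\to0$ we have $u=1/2+m/16+O(m^2)$, $\kappa\to l/2$ and $s_1\to n_0$.
Equation~\ref{eq:omega} tends to the Bogoliubov frequency $l\sqrt{n_0+l^2/4}$, and $G$ tends to
\begin{align}
G_0=\frac{n_0(6n_0+l^2)}{2l^2(4n_0+l^2)} ~.
\end{align}

This limit also determines the scale factor of the cosine imprint $V=-\alpha\cos l\theta$ used in Ref.~\cite{mommers}.
To first order in $\alpha$, its ground state adds only the harmonics $\pm l$ to the uniform state.
The linearized mode map at the uniform state commutes with rotations, so $z_{\pm l}=O(\alpha)$, while the remaining amplitudes with $k\ne0$ are $O(\alpha^2)$ in norm.
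The latter contribute only $O(\alpha^4)$ to $dL/d\Omega$ and $d\nu/d\Omega$.
By analyticity, the coefficient in Eqn.~\ref{eq:chi} is $-G_0/N+O(\alpha^2)$.

Linearizing the stationary GPE gives $C=|\alpha|/(n_0+l^2/4)+O(\alpha^3)$, and $1-f_s=C^2/2+O(C^4)$.
At fixed $g$ and $l$, the cosine imprint therefore has
\begin{align}
S=1+\frac{n_0(6n_0+l^2)}{4l^2(4n_0+l^2)}\,C^2+O(C^4) ~. \label{eq:shallow}
\end{align}
For the mode $l=5$ studied in Ref.~\cite{mommers}, the coefficient of $C^2$ is $0.018$ at $g=10$ and $0.22$ at $g=100$.
The correction is small for such parameters, but it is systematic and does not average away.

\subsection{Deep imprints}
As $m\to m_*$ the profile develops zeros, $\expect{n^{-1}}$ diverges and $f_s\to0$.
The scale factor tends to $S_*=1+G(m_*)$.

We evaluate this for a large ring, $n_0/l^2\to\infty$.
At $m_*$ the condition $e_3=e_1+e_2$ gives $\kappa^2=e_2^2+2e_1e_2>3s_1$, so Eqn.~\ref{eq:s1} implies $n_0<4\kappa^2/3$.
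Hence $K\to\infty$ and $m_*\to1$, which gives $s_1/\kappa^2\to1/3$ and $n_0/\kappa^2\to4/3$.
Both $1-u$ and $1-mu$ equal $1/K+O(1-m)$.
Since $1-\tilde m=(1-m)s_3/s_2$, we have $K(\tilde m)=K+O(1)$ and $u-\tilde u=O(K^{-2})$.
Thus $G\sim n_0K/4\kappa^2$, and
\begin{align}
S_*\sim\frac{\pi}{2\sqrt3}\,\frac{R}{l\xi} ~. \label{eq:deep}
\end{align}
Every value between $1$ and $S_*$ is attained by a smooth imprint.
The gain is unbounded as the ring grows, and for $R=100\,\xi$ and $l=5$ the right side of Eqn.~\ref{eq:deep} is about $18$.

This limit has a simple interpretation, which also serves as a check.
The released wave resembles $2l$ gray solitons of inverse width $\kappa$, moving at $\pm c/2$.
Each has the negative inertial mass $-4\kappa$~\cite{ps}, which suggests $d\nu/dL=-1/8l\kappa$, in agreement with Eqn.~\ref{eq:chi}.
The rotating imprint gives angular momentum to the whole gas, and after release that momentum is carried by a few light objects.

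\subsection{Experimental considerations}
The excess $S-1$ comes from the mode imbalance.
A state that is even in $\theta$ has no drift, as is the case for a sinusoidal phase imprint on a uniform ring~\cite{woffinden} or a non-rotating initial ground state.

The scale factor can be calibrated without knowing $g$.
If the imprint turns at a small known rate $\Omega_1$ relative to the laboratory during preparation, then to first order
\begin{align}
\Omega_p=S\Omega+(S-1)\Omega_1 ~.
\end{align}
Measurements at $\pm\Omega_1$ determine both $S$ and $\Omega$.
They also test our result, since linear theory predicts no dependence of the precession rate on $\Omega_1$.

Our results concern the one-dimensional GPE in a smooth ring.
They exclude thermal Landau damping, transverse excitations and trap roughness during free evolution, all of which matter in the experiments of Refs.~\cite{marti,woffinden}.
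Large gain requires $C$ close to one, where the peaks of $V_m$ are narrower than $\xi$, and we have not shown that $B$ and $\epsilon_0$ are uniform in this limit.
The drift also amplifies fluctuations of the prepared angular momentum, so we make no claim about the quantum-limited sensitivity.

\section{Conclusion}
The phonon-mode Sagnac interferometer has an exact three-mode description within the one-dimensional GPE, provided that the cosine imprint is replaced by an elliptic one.
The released wave then retains its contrast indefinitely, at any interaction strength and any contrast below one.

Its rotation-induced imbalance is fixed by the superfluid fraction, and the nonlinearity converts this imbalance into additional precession.
The resulting scale factor, Eqn.~\ref{eq:S}, must be accounted for in an absolute measurement with shallow imprints, and it amplifies the precession by a factor of order $R/l\xi$ with deep ones.

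\appendix
\section{\label{app:modes} Spectral description of the modes}
The modes are defined through the Zakharov-Shabat system
\begin{align}
F'=\begin{pmatrix}i\lambda&-iq\\ iq^*&-i\lambda\end{pmatrix}F ~. \label{eq:zs}
\end{align}
Its transfer matrix around the ring has trace $2\cos2\pi p(\lambda)$, which defines the quasimomentum $p$.
The spectral gaps are real intervals, labeled so that $\operatorname{Re}p=k/2$ on gap $k$.

We use the following facts from Refs.~\cite{gk,molnar}, rescaled to our units.
The function $p$ is analytic off the open gaps.
On gap $k$, the boundary values of $p-k/2$ from above and below are opposite and vanish at the edges.
The populations are
\begin{align}
\frac1{2\pi i}\oint_kp\,d\lambda=-\frac{I_k}{4\pi} ~, \label{eq:action}
\end{align}
where the contour circles gap $k$ counterclockwise, and $I_k=0$ exactly when that gap is closed.
If finitely many gaps are open, then for large $\lambda$
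\begin{align}
p=\lambda-\frac{N}{4\pi\lambda}-\frac{L}{8\pi\lambda^2}-\frac{H}{8\pi\lambda^3}+O(\lambda^{-4}) ~. \label{eq:laurent}
\end{align}
The normalization can be checked on the plane wave $q=\sqrt{n_0}\,e^{ik\theta}$, for which $p=k/2+[(\lambda-k/2)^2-n_0]^{1/2}$.

Integrating $p$ and $p^2$ around a large circle gives $N=\sum I_k$ and $L=\sum kI_k$, and these extend to all states by continuity.
Replacing $q$ by $q^*$ in Eqn.~\ref{eq:zs} is equivalent to $\lambda\to-\lambda$, which exchanges $I_k$ and $I_{-k}$.

\section{\label{app:ground} Ground state calculation}
We first show that a positive stationary state is the ground state.
Suppose $r>0$ satisfies $\hat hr=0$, where $\hat h=-\frac12\partial_\theta^2+V+r^2-\mu$.
Then $\hat h\ge0$, with kernel spanned by $r$.
At $\Omega=0$, the energy of any $q$ of the same norm exceeds that of $r$ by
\begin{align}
\int q^*\hat hq\,d\theta+\frac12\int\left(|q|^2-r^2\right)^2d\theta ~,
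\end{align}
so $r$ is the unique minimizer up to a phase.
Conversely, the modulus of a minimizer is a minimizer, and so is a positive stationary state.

The second variation is $\hat h+2r^2$ on real perturbations and $\hat h$ on imaginary ones, so it is non-degenerate apart from the global phase.
After fixing that phase by $\expect{q}>0$, the implicit function theorem continues $r$ to a locally unique branch that is analytic in $\Omega$, $V$ and $g$.
By compactness and uniqueness, minimizers at nearby parameters converge to $r$ in $H^1$, and hence lie on this branch.

We now verify the elliptic imprint.
Write $\Sigma=s_1+s_2+s_3$, $\Sigma_2=s_1s_2+s_1s_3+s_2s_3$ and $b=e_1e_2e_3$.
For any $0<e_1<e_2<e_3$, Eqn.~\ref{eq:r} is the standard oscillating solution of
\begin{align}
r'^2&=\left[(r-e_1)^2-(e_3-e_2)^2\right]\left[(r+e_1)^2-(e_2+e_3)^2\right]\nonumber\\
&=(r^2-\Sigma)^2+8br-4\Sigma_2 ~. \label{eq:ode}
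\end{align}
Differentiation gives
\begin{align}
-\tfrac12r''+r^3+2b=\Sigma r ~, \label{eq:ode2}
\end{align}
which is the stationary GPE with $V=2b/r$ and $\mu=\Sigma$.

To find the populated modes we use the Miura transformation~\cite{miura}.
For $q=r$, the matrix in Eqn.~\ref{eq:zs} is $i\lambda\sigma_z+r\sigma_y$ in terms of Pauli matrices.
The component $f$ of $F$ with $\sigma_y=1$ obeys
\begin{align}
-f''+(r^2+r')f=\lambda^2f ~. \label{eq:hill}
\end{align}
For $\lambda\neq0$ it determines the other component, so the two problems have the same Floquet multipliers.

Put $\zeta=(\Sigma-r^2-r')/2$.
Equations~\ref{eq:ode2} and \ref{eq:ode} give, respectively,
\begin{align}
\zeta'=2(r\zeta-b) ~,\qquad \zeta r^2-2br=-\zeta^2+\Sigma\zeta-\Sigma_2 ~.
\end{align}
Hence $\zeta'^2=-4\prod_i(\zeta-s_i)$.
The function $\zeta$ is periodic, and it is not constant because $r$ is not.
It must then equal $s_3-m\kappa^2\sn^2(\kappa\theta+x_0|m)$ for some $x_0$, so that
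\begin{align}
r^2+r'=s_1+s_2-s_3+2m\kappa^2\sn^2(\kappa\theta+x_0|m) ~. \label{eq:lame}
\end{align}
Averaging gives $\expect{r^2}=s_1+m\kappa^2(2u-1)$, which equals $n_0$ by Eqn.~\ref{eq:s1}.

The Lam\'e potential $2m\kappa^2\sn^2$ has only the band edges $m\kappa^2$, $\kappa^2$ and $(1+m)\kappa^2$.
Equation~\ref{eq:hill} therefore has the spectrum $\lambda^2\in[s_1,s_2]\cup[s_3,\infty)$, with its gap at Bloch wavenumber $l/2$.
The open gaps of Eqn.~\ref{eq:zs} are $(-e_1,e_1)$ and $\pm(e_2,e_3)$, with labels $0$ and $\pm l$, as claimed.

For the converse, let $\rho>0$ be a non-uniform three-mode ground state.
Its spectrum is symmetric because $\rho$ is real.
Gap $0$ is open because the trace at $\lambda=0$ is $2\cosh\int\rho\,d\theta>2$.
Gaps $\pm l$ are open because $\rho$ would otherwise be rotation invariant.
Thus Eqn.~\ref{eq:hill} for $\rho$ has exactly one finite gap, with band edges $0<s_1<s_2<s_3$.
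By Hochstadt's theorem~\cite{hochstadt}, such a potential has the Lam\'e form of Eqn.~\ref{eq:lame}, with $m$ and $\kappa$ given by Eqn.~\ref{eq:s23}.
The gap label forces $\kappa=lK/\pi$.

After a rotation, both $\exp\int\rho$ and $\exp\int r$ are Floquet solutions of the same Eqn.~\ref{eq:hill} at $\lambda=0$.
This energy is below the spectrum, so $\expect r\neq0$ for all $0<e_1<e_2<e_3$.
As $\expect r$ is positive when $e_3$ is near $e_2$, it is always positive.
The growing Floquet solution is unique up to a factor, so $\rho=r$.
Normalization then gives Eqn.~\ref{eq:s1}, positivity gives $m<m_*$, and the stationary GPE fixes $V$ up to a constant.

Finally, we evaluate $f_s$.
Equations~\ref{eq:ode} and \ref{eq:ode2} give $(r'/r)'=r^2-4b/r+(4\Sigma_2-\Sigma^2)/r^2$, whose average is zero.
With $\Lambda=\sum e_i$ and $\eta=(e_3-e_2)/(e_1+e_3)$, the profile is $r=(r_-+\eta\Lambda\sn^2)/(1-\eta\sn^2)$.
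It follows that
\begin{align}
f_s&=\frac{4\Sigma_2-\Sigma^2}{n_0\left(4b\expect{r^{-1}}-n_0\right)} ~, \label{eq:fs}\\
\expect{r^{-1}}&=\left(\frac1{r_-}+\frac1\Lambda\right)\frac{\Pi(-\eta\Lambda/r_-|m)}{K}-\frac1\Lambda ~,\nonumber
\end{align}
where $\Pi(\gamma|m)=\int_0^K dx/(1-\gamma\sn^2x)$ is the complete integral of the third kind.

\section{\label{app:drift} Drift calculation}
We obtain Eqn.~\ref{eq:chi} using the quasimomentum and quasienergy differentials of modulation theory~\cite{ffm}, varied at fixed spatial period as in Ref.~\cite{gs}.

Consider three-mode states with $I_0,I_{\pm l}>0$.
Their six gap edges are simple eigenvalues and depend smoothly on the populations.
Let $w^2$ be the monic polynomial with these roots, with $w\sim\lambda^3$ analytic off the gaps.
Near gap $k$ we have $p=k/2+wX_k$, with $X_k$ analytic.
A dot denotes a derivative along a path of populations at fixed $\lambda$.
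The functions $P=w\,\partial_\lambda p$ and $U=w\dot p$ are entire, and so are polynomials by Eqn.~\ref{eq:laurent}.

Let $Q$ be the real quartic with $Q/w=2\lambda+O(\lambda^{-1})$ and $\oint_k(Q/w)\,d\lambda=0$ for all three gaps.
These three conditions fix its three lowest coefficients uniquely, because a non-zero quadratic cannot change sign in three gaps.
The primitive $\mathcal E$ of $Q/w$ is single valued, and we normalize it by $\mathcal E=\lambda^2+O(\lambda^{-1})$.
Near gap $k$ it has the form $\mathcal E=\mathcal E_k+wY_k$, with $\mathcal E_k$ constant and $Y_k$ analytic.

Integrate $\mathcal E\dot p$ around a large circle, and then shrink the contour onto the gaps.
Equations~\ref{eq:laurent} and \ref{eq:action} give $\dot H=2\sum_k\mathcal E_k\dot I_k$ for every path.
Therefore $\mathcal E_k=\omega_k/2$.

At the state $r$ we have $w^2=\prod_i(\lambda^2-s_i)$, and Eqn.~\ref{eq:laurent} gives
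\begin{align}
P=\lambda(\lambda^2-s_c) ~,\quad s_c=\frac{\Sigma-n_0}{2}=s_3-m\kappa^2u ~.
\end{align}
Note that $s_2<s_c<s_3$, so $P$ is non-zero at every edge.
We take the path with $\dot I_{\pm l}=\pm1/2l$ and $\dot I_0=0$.
It has $\dot N=0$, $\dot L=1$ and, since $\omega_l=\omega_{-l}$, $\dot H=0$.
Equation~\ref{eq:laurent} then gives $U=-\lambda/8\pi$.

Near gap $k$ we can write $\dot{\mathcal E}=\dot\omega_k/2+Z_k/w$, with $Z_k$ analytic.
At an edge, the pairs $(P,Q)$ and $(U,Z_k)$ are both proportional to $(X_k,Y_k)$, so $Z_k=QU/P$ there.
The product $\dot p\,\dot{\mathcal E}$ is $O(\lambda^{-3})$, and its integral around a large circle vanishes.
Shrinking the contour gives
\begin{align}
\frac1{8\pi}\sum_k\dot\omega_k\dot I_k=\sum_{\text{edges}}\operatorname{Res}\frac{QU^2}{Pw^2} ~.
\end{align}
The sum on the left is $\dot\nu$.
The rational function on the right is $O(\lambda^{-3})$, and its only other poles are at $\lambda=\pm\sqrt{s_c}$.
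By uniqueness $Q$ is even, so
\begin{align}
\frac{d\nu}{dL}=-\frac1{8\pi}\left.\frac{Q}{w^2}\right|_{\lambda^2=s_c} ~. \label{eq:residue}
\end{align}

It remains to find $Q=2\lambda^4-\Sigma\lambda^2+Q_0$, whose constant term is fixed by the central gap.
On $0\le\lambda\le e_1$ we substitute
\begin{align}
\sn^2(x|\tilde m)=\frac{\kappa^2\lambda^2}{s_1(s_3-\lambda^2)} ~,\qquad \frac{d\lambda}{|w|}=\frac{dx}{e_2\kappa} ~, \label{eq:sub}
\end{align}
with $0\le x\le K(\tilde m)$.
Direct differentiation shows that
\begin{align}
w\frac{d}{d\lambda}\frac{\lambda w}{\lambda^2-s_3}=~&2\lambda^4-\Sigma\lambda^2+s_1s_2\nonumber\\
&+m\kappa^2s_1\sn^2(x|\tilde m) ~.
\end{align}
The function being differentiated vanishes at both ends of the interval.
Dividing by $w$ and integrating gives $Q_0=s_1s_2+m\kappa^2s_1\tilde u$.
Consequently, at $\lambda^2=s_c$,
\begin{align}
Q&=(s_c-s_1)(s_c-s_2)+s_c(s_c-s_3)+m\kappa^2s_1\tilde u\nonumber\\
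&=-m\kappa^2\left[\kappa^2(1-mu)(2u-1)+s_1(u-\tilde u)\right] ~,\\
w^2&=-m^2\kappa^6\,u(1-u)(1-mu) ~.
\end{align}
Substitution into Eqn.~\ref{eq:residue}, with $N=2\pi n_0$, yields Eqns.~\ref{eq:chi} and \ref{eq:G}.

For the oscillation frequency, let $T_k=(2\pi i)^{-1}\oint_kd\lambda/w$.
Integrating $1/w$ and $\mathcal E/w$ around a large circle gives $\sum T_k=0$ and $\sum\omega_kT_k=2$.
With $\omega_l=\omega_{-l}$, these imply $\omega=-2/T_0$.
Equation~\ref{eq:sub} gives $T_0=-2K(\tilde m)/\pi e_2\kappa$, which proves Eqn.~\ref{eq:omega}.

\end{document}
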